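\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the stationary law of a reflected L\'evy process with uniform collapses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spectrally positive L\'evy process that is reflected at zero and is multiplied, at Poisson epochs, by independent uniform proportions. Boxma, Kella and Perry found the transform of its stationary distribution and the mass of that distribution at zero. We give a short, self-contained proof of their theorem, which needs no Wiener--Hopf factorization, martingales or PASTA.
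\end{abstract}

\bigskip
\noindent {\bf AMS Subject Classification (MSC2020):} Primary 60G51; Secondary 60K25.

\section{Introduction}

This note concerns a storage process that moves like a reflected L\'evy process and, at Poisson epochs, {\em collapses} to a random fraction of its current level. Such proportional losses describe congestion control in communication networks, catastrophes in populations and crashes in cash management; see \cite{BKP} for these applications and \cite{BPSZ,DGR,K2009} for models that only grow between collapses.

For spectrally positive input and uniform fractions, Boxma, Kella and Perry \cite[Thm.~3]{BKP} determined the Laplace--Stieltjes transform (LST) $f$ of the stationary level, together with the probability that this level is zero. Their argument has two stages. The first produces an integral equation for $f$ from the Wiener--Hopf factorization, the explicit solution of a Lindley-type recursion, a stationary construction from \cite{K2009} and PASTA (Poisson Arrivals See Time Averages). The second treats that equation as a singular differential equation for the primitive of $f$. On each side of the singularity the solution is integrated by parts, its boundary term is removed by a divergence estimate, and it is differentiated to recover $f$. The mass at zero then comes from the asymptotics of the resulting double integral. Palmowski and Vlasiou \cite[Sec.~3.7]{PV} recently obtained the formula to the left of the singularity by the same route. An integral equation of this kind appeared earlier, for a discrete time recursion, in \cite[Sec.~5]{BLMP}.

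The {\em goal} here is to prove the whole theorem, including the existence of the stationary law, by more direct means. The {\em simplifications} are these:
\begin{itemize}
\item The unknown is taken to be $h=(1-\varphi/\lambda)f$, where $\varphi$ is the Laplace exponent and $\lambda$ the collapse rate. This function satisfies $h'=kh-b$, with $k$ explicit and $b$ constant. It equals one at the origin and vanishes at the singularity. A single integration therefore gives both branches of $f$ and the value of $b$, and at the singularity only the sign of $k$ matters.
\item The mass at zero is read off from the integral equation, without using its solution.
\item The integral equation comes from one application of the strong Markov property, and one backward iteration gives stability in both discrete and continuous time.
\end{itemize}

\begin{remark}
The theorem and the integral equation \eqref{eq:balance} are due to \cite{BKP}. The two lemmas below are known in substance and are proved so that nothing is left to citation. Lemma~\ref{lem:exp} is a form of the classical formula \cite[Thm.~IX.3.10]{A}, which is derived there from the martingale of \cite{KW}. Our proof is a continuous time version of the familiar memorylessness argument for Lindley recursions, as in \cite[Sec.~5]{BLMP}. Lemma~\ref{lem:stab} combines the contraction inequality of \cite[Sec.~4]{BKP} with backward iteration \cite{Loynes,DF}, a method also applied to such models in \cite{BLMP,K2009,PV}.
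\end{remark}

Section~\ref{secmodel} sets up the model. Section~\ref{secexp} treats the reflected process over one interval between collapses, and Section~\ref{secstab} constructs the stationary law. The theorem is stated and proved in Section~\ref{secmain}.

\section{The model}\label{secmodel}

We write $x^+=\max(x,0)$, and $\sim$ for equality in distribution. Let $X$ be a c\`adl\`ag L\'evy process with $X_0=0$ which has no negative jumps, has a finite mean and is not a subordinator. For $\alpha\ge0$ we have $Ee^{-\alpha X_t}=e^{\varphi(\alpha)t}$, where
\begin{equation}\label{eq:phi}
\varphi(\alpha)=-c\alpha+\frac{\sigma^2}{2}\alpha^2+\int_{(0,\infty)}\left(e^{-\alpha x}-1+\alpha x1_{(0,1]}(x)\right)\nu(dx).
\end{equation}
We use the following textbook facts (see \cite[Ch.~VII]{Bertoin}). The function $\varphi$ is convex and continuous on $[0,\infty)$ and analytic on $(0,\infty)$, with $\varphi(0)=0$, $\varphi'(0+)=-EX_1$ and $\varphi(\infty)=\infty$. Hence, for $\lambda>0$, the function $\lambda-\varphi$ has exactly one zero $\alpha_\lambda>0$. It is positive before $\alpha_\lambda$ and negative after it, and $\varphi'(\alpha_\lambda)>0$. Moreover, dividing \eqref{eq:phi} by $\alpha$ and applying monotone convergence gives
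\begin{equation}\label{eq:slope}
\lim_{\alpha\to\infty}\frac{\varphi(\alpha)}{\alpha}=
\begin{cases}
d,&\text{if $X_t=J_t-dt$ with $J$ a pure jump subordinator,}\\
\infty,&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $J$ may be zero, and necessarily $d>0$.

The local time at zero and the reflected process, for an initial level $x\ge0$, are
\[
L^x_t=\Bigl(-x-\inf_{0\le s\le t}X_s\Bigr)^+,\qquad
W^x_t=x+X_t+L^x_t=X_t+\max(x,L^0_t).
\]
The last expression shows that $|W^x_t-W^y_t|\le|x-y|$.

Let $S_1<S_2<\cdots$ be the epochs of a Poisson process $N$ with rate $\lambda$, let $\tau$ be exponential with rate $\lambda$, and let $U,U_1,U_2,\ldots$ be uniform on $(0,1)$. These objects, $X$ and the initial level $Z_0\ge0$ are all independent. Between the epochs $S_n$, the process $Z$ follows the increments of $X$ with reflection at zero, and at these epochs $Z_{S_n}=U_nZ_{S_n-}$. We call the increments of $X$, the epochs and the proportions together the {\em input}. Reflection does not increase distances and the $i$th collapse multiplies them by $U_i$. So two copies $Z,Z'$ with the same input satisfy
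\begin{equation}\label{eq:contract}
|Z_t-Z'_t|\le|Z_0-Z'_0|\prod_{i=1}^{N_t}U_i .
\end{equation}

\section{The reflected process at an exponential time}\label{secexp}

\begin{lemma}\label{lem:exp}
Let $V\ge0$ be a random variable independent of $(X,\tau)$. Then $EL^V_\tau<\infty$ and, for all $\alpha\ge0$,
\begin{equation}\label{eq:exp}
\left(1-\frac{\varphi(\alpha)}{\lambda}\right)Ee^{-\alpha W^V_\tau}=Ee^{-\alpha V}-\alpha\,EL^V_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Write $Y=V+X_\tau$ and $L=L^V_\tau$, so that $W^V_\tau=Y+L$. Then
\begin{equation}\label{eq:path}
e^{-\alpha Y}=e^{-\alpha W^V_\tau}+\alpha\int_0^\infty 1_{\{L>y\}}\,e^{-\alpha(Y+y)}\,dy .
\end{equation}
For $y>0$ let $T_y=\inf\{t\,|\,V+X_t<-y\}$. Up to a null set, $\{L>y\}=\{T_y<\tau\}$. On this event $V+X_{T_y}=-y$, because there are no negative jumps, and so $Y+y=X_\tau-X_{T_y}$. By the strong Markov property and the memorylessness of $\tau$, this increment is distributed like $X_\tau$, given $T_y<\tau$. Taking expectations in \eqref{eq:path} therefore yields
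\[
Ee^{-\alpha V}\,Ee^{-\alpha X_\tau}=Ee^{-\alpha W^V_\tau}+\alpha\,EL\;Ee^{-\alpha X_\tau}.
\]
For $0<\alpha<\alpha_\lambda$ we have $Ee^{-\alpha X_\tau}=(1-\varphi(\alpha)/\lambda)^{-1}<\infty$. Hence $EL<\infty$, and \eqref{eq:exp} holds for these $\alpha$. Both sides of \eqref{eq:exp} are analytic on $(0,\infty)$, so it holds for all $\alpha>0$. The case $\alpha=0$ is trivial.
\end{proof}

For $V=0$, and with $w(\alpha)=Ee^{-\alpha W^0_\tau}$, the lemma reads
\begin{equation}\label{eq:w}
\frac{1-w(\alpha)}{\alpha}=EL^0_\tau-\frac{\varphi(\alpha)}{\lambda\alpha}\,w(\alpha).
\end{equation}
Letting $\alpha\downarrow0$ gives $EW^0_\tau=EL^0_\tau+EX_1/\lambda<\infty$.

\section{Stability}\label{secstab}

\begin{lemma}\label{lem:stab}
There is a finite random variable $Z^*\ge0$ such that
\begin{equation}\label{eq:fixed}
Z^*\sim W^{UZ^*}_\tau ,
\end{equation}
with $Z^*,U,X,\tau$ independent on the right. Its law is the unique stationary law, and the limiting law from every initial level, both of the process $Z$ and of the chain $(Z_{S_n-})_{n\ge1}$.
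\end{lemma}

\begin{proof}
Extend the input to a stationary input on the whole time axis. Let $s_0=0$, let $s_1>s_2>\cdots$ be the negative collapse epochs, and let $U'_n$ be the proportion at $s_n$. Let $G_n$ map the level just before $s_n$ to the level just before $s_{n-1}$. All the gaps $s_{n-1}-s_n$, including the first, are i.i.d.\ exponential with rate $\lambda$. So the maps $G_n$ are i.i.d.\ copies of $x\mapsto W^{Ux}_\tau$, and $G_n$ has Lipschitz constant at most $U'_n$.

A system that is empty at time $s_n$ has level $\xi_n=G_1\circ\cdots\circ G_n(0)$ at time $0$, and
\begin{equation}\label{eq:incr}
|\xi_{n+1}-\xi_n|\le U'_1\cdots U'_n\,G_{n+1}(0).
\end{equation}
The right side has mean $2^{-n}EW^0_\tau$, so $\xi_n$ converges almost surely to a finite limit $Z^*$. Likewise $G_2\circ\cdots\circ G_n(0)$ converges to a copy of $Z^*$ that is independent of $G_1$. The continuity of $G_1$ now gives \eqref{eq:fixed}. The chain $(Z_{S_n-})$ is generated by i.i.d.\ copies of $G_1$, so \eqref{eq:fixed} says that the law of $Z^*$ is stationary for it.

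Next take $Z_0=Z^*$, which is independent of the input after time $0$. By \eqref{eq:contract}, $Z_t$ is the limit, as $n\to\infty$, of the level at time $t$ of a system that is empty at $s_n$. Apart from finitely many, the $s_n$ are all the collapse epochs before $t$. Thus $Z_t$ is built from the input shifted by $t$ exactly as $Z^*$ is built from the unshifted input, and $Z_t\sim Z^*$.

Finally, $U_1\cdots U_n\to0$ almost surely, so the distance between two copies of the process, or of the chain, with the same input tends to zero. Comparing an arbitrary copy with a stationary one gives convergence in law, and hence uniqueness.
\end{proof}

\section{The stationary distribution}\label{secmain}

\begin{theorem}[Boxma, Kella and Perry \cite{BKP}]\label{thm:main}
Let $X$ be a spectrally positive L\'evy process with a finite mean that is not a subordinator, and let the proportions be uniform on $(0,1)$. Set
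\begin{equation}\label{eq:b}
b=\left(\int_0^{\alpha_\lambda}e^{-\int_0^x\frac{\varphi(y)}{y(\lambda-\varphi(y))}dy}\,dx\right)^{-1}.
\end{equation}
Then $f(\alpha)=Ee^{-\alpha Z^*}$ is given by
\begin{equation}\label{eq:f}
f(\alpha)=
\begin{cases}
\displaystyle\frac{b}{1-\varphi(\alpha)/\lambda}\int_\alpha^{\alpha_\lambda}e^{-\int_\alpha^x\frac{\varphi(y)}{y(\lambda-\varphi(y))}dy}\,dx,&0\le\alpha<\alpha_\lambda,\\[3ex]
\displaystyle\frac{b}{1/\alpha_\lambda+\varphi'(\alpha_\lambda)/\lambda},&\alpha=\alpha_\lambda,\\[3ex]
\displaystyle\frac{b}{\varphi(\alpha)/\lambda-1}\int_{\alpha_\lambda}^\alpha e^{-\int_x^\alpha\frac{\varphi(y)}{y(\varphi(y)-\lambda)}dy}\,dx,&\alpha>\alpha_\lambda.
\end{cases}
\end{equation}
If $X_t=J_t-dt$ with $J$ a pure jump subordinator and $d>0$, then $P(Z^*=0)=\lambda b/(2d)$. Otherwise $P(Z^*=0)=0$.
\end{theorem}

\begin{proof}
For now let $b$ denote the constant $2EL^{UZ^*}_\tau$; we will see that it satisfies \eqref{eq:b}. Put
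\[
h(\alpha)=\left(1-\frac{\varphi(\alpha)}{\lambda}\right)f(\alpha),\qquad
k(\alpha)=\frac{\varphi(\alpha)}{\alpha(\lambda-\varphi(\alpha))}.
\]
The function $h$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $h(0)=1$ and $h(\alpha_\lambda)=0$. By \eqref{eq:fixed} and Lemma~\ref{lem:exp} with $V=UZ^*$,
\begin{equation}\label{eq:balance}
h(\alpha)=\frac1\alpha\int_0^\alpha f(y)\,dy-\frac{b\alpha}{2},\qquad\alpha>0.
\end{equation}
Multiplying by $\alpha$ and differentiating gives $h+\alpha h'=f-b\alpha$. Since $f-h=\varphi f/\lambda$, this says
\begin{equation}\label{eq:ode}
h'(\alpha)=\frac{\varphi(\alpha)f(\alpha)}{\lambda\alpha}-b .
\end{equation}
At $\alpha=\alpha_\lambda$ it becomes $-\varphi'(\alpha_\lambda)f(\alpha_\lambda)/\lambda=f(\alpha_\lambda)/\alpha_\lambda-b$, which is the middle line of \eqref{eq:f}.

At all other points \eqref{eq:ode} reads $h'=kh-b$. Fix $\alpha\ge0$ with $\alpha\ne\alpha_\lambda$, and let $m(x)=\exp(-\int_\alpha^xk(y)\,dy)$ for $x$ between $\alpha$ and $\alpha_\lambda$. The choice $\alpha=0$ is allowed, because $k(0+)=-EX_1/\lambda$ is finite. Then
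\[
(hm)'=-bm .
\]
Close to $\alpha_\lambda$, the function $k$ is positive on the left and negative on the right. So $m(x)$ eventually decreases as $x$ approaches $\alpha_\lambda$, from either side, and it stays bounded. As $h(\alpha_\lambda)=0$, it follows that $h(x)m(x)\to0$. Integrating from $\alpha$ to $\alpha_\lambda$ gives
\[
h(\alpha)=b\int_\alpha^{\alpha_\lambda}e^{-\int_\alpha^xk(y)\,dy}\,dx .
\]
For $\alpha=0$ this is \eqref{eq:b}. For $\alpha<\alpha_\lambda$ it is the first line of \eqref{eq:f}, and for $\alpha>\alpha_\lambda$ it is the third, once both integrals are reversed.

Finally, divide \eqref{eq:balance} by $\alpha$ and let $\alpha\to\infty$. Since $0\le f\le1$, we get
\[
f(\alpha)\,\frac{\varphi(\alpha)}{\alpha}\longrightarrow\frac{\lambda b}{2}.
\]
As $f(\alpha)\to P(Z^*=0)$, the assertions about the mass at zero follow from \eqref{eq:slope}.
\end{proof}

\begin{remark}
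In \cite{BKP} the subordinator $J$ is required to be nonzero. The trivial case $X_t=-dt$ belongs to the first alternative of the theorem: there $Z^*=0$ and $b=2d/\lambda$.
\end{remark}

\begin{remark}
The same lines prove the extension to $U\sim\mathrm{Beta}(\theta,1)$ announced in \cite[Remark~3]{BKP}. In Lemma~\ref{lem:stab}, replace $2^{-n}$ by $(EU)^n$. With $b=(1+\theta)EL^{UZ^*}_\tau$, equation \eqref{eq:balance} becomes
\[
\alpha^\theta h(\alpha)=\theta\int_0^\alpha y^{\theta-1}f(y)\,dy-\frac{b\,\alpha^{1+\theta}}{1+\theta},
\]
and differentiation gives $h'=\theta\varphi f/(\lambda\alpha)-b$. Hence $k$ is replaced by $\theta k$, the term $1/\alpha_\lambda$ in \eqref{eq:f} by $\theta/\alpha_\lambda$, and $\lambda b/(2d)$ by $\lambda b/((1+\theta)d)$.
\end{remark}

\begin{remark}
The finite mean in Theorem~\ref{thm:main} can be weakened to $\int_{(1,\infty)}\log x\,\nu(dx)<\infty$, which by \eqref{eq:phi} is equivalent to $\int_0^1|\varphi(y)|\,y^{-1}dy<\infty$. The mean served only to make $k$ integrable at zero, which this condition ensures, and to sum the right sides $D_n$ of \eqref{eq:incr}. For the latter, note that $\sum_{n\ge1}P(U_1\cdots U_n\in dy)=dy/y$ on $(0,1)$. So by \eqref{eq:w},
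\[
\sum_{n\ge1}E\left(1-e^{-D_n}\right)=\int_0^1\frac{1-w(y)}{y}\,dy\le EL^0_\tau+\frac1\lambda\int_0^1\frac{|\varphi(y)|}{y}\,dy<\infty ,
\]
and therefore $\sum_nD_n<\infty$ almost surely.
\end{remark}

\end{document}
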